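\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\olC}{\widehat{\mathbb{C}}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Shape}{Shape}
\DeclareMathOperator{\mes}{mes}

\title{Rigidity of non-renormalizable Newton maps via hyperbolic area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a non-renormalizable Newton map has no invariant line field on its Julia set, and that topologically conjugate maps of this kind are quasiconformally conjugate. The complex bounds come from averaging hyperbolic area along the orbit of a puzzle piece, with no covering lemma and no moduli of annuli.
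\end{abstract}

\maketitle

\section{Introduction}

The Newton map of a polynomial $p$ with $d\ge2$ distinct roots is the rational map
$$f(z)=z-\frac{p(z)}{p'(z)}$$
of degree $d$. Its fixed points are the roots of $p$, which attract, and $\infty$, which repels. It is \emph{renormalizable} if some iterate restricts to a polynomial-like map $f^k:U\to V$, $U\Subset V\subset\C$, of degree at least two and with connected filled Julia set.

The rigidity problem asks how much of the geometry of a rational map is forced by its topological dynamics. One form of it is the conjecture that only Latt\`es maps have an \emph{invariant line field} on the Julia set, that is, an invariant Beltrami differential $\mu$ with $|\mu|=1$ on a subset of the Julia set of positive area and $\mu=0$ elsewhere; see \cite{McS}. Roesch, Yin and Zeng \cite{RYZ}, and independently Drach and Schleicher \cite{DS}, proved the following two theorems.

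\begin{thm}\label{th:NILF}
If a Newton map is not renormalizable, then it has no invariant line field on its Julia set.
\end{thm}

\begin{thm}\label{th:conj}
Topologically conjugate non-renormalizable Newton maps are quasiconformally conjugate.
\end{thm}

Conjugacies are understood to preserve orientation; the other case reduces to this one by complex conjugation. The purpose of this paper is to give a simpler proof. We derive both theorems from one statement.

\begin{thm}\label{th:main}
Let $f$ be a non-renormalizable Newton map of degree $d$, and let $h$ be a homeomorphism of the sphere that fixes $\infty$ and conjugates $f$ to a rational map. If $h$ is quasiconformal on the Fatou set, then it is quasiconformal on the sphere. Its dilatation is at most $K_d$ almost everywhere on the Julia set, where $K_d$ depends only on $d$.
\end{thm}

Here is an outline. We show that every point of the Julia set, with countably many exceptions, lies in arbitrarily small puzzle pieces of bounded shape. This is easy when the point can be brought to a fixed scale with bounded degree. Otherwise we build a chain of pieces $I_n$, each a pullback of the previous one. Let $a_n$ and $\delta_n$ be the largest hyperbolic area and diameter in $I_n$ of certain return domains. We prove
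\begin{equation}\label{eq:rec}
a_{n+1}\le\tfrac12a_n+C,\qquad \delta_{n+1}\le C\big(1+\sqrt{a_n(1+\delta_n)}\,\big).
\end{equation}
The first inequality holds because a return domain of $I_{n+1}$ has many disjoint images in one return domain of $I_n$. One of these images has small area, and pulling it back costs a fixed factor and an additive constant. The second is a length--area estimate. The resulting bounds depend only on $d$. Since a line field would give conjugacies of arbitrarily large dilatation on the Julia set, Theorem~\ref{th:NILF} needs no further argument.

The proofs in \cite{RYZ,DS} rest on the method developed for polynomials in \cite{KSS,KS,QY} and surveyed in \cite{CDKS}. One sorts the critical points by type of recurrence, builds the enhanced nest, and bounds its moduli with the Kahn--Lyubich Covering Lemma \cite{KL}. Line fields are then excluded by a separate criterion, such as Shen's \cite{Shen}. Drach \cite{Dr} has recently given a short proof of the Covering Lemma by hyperbolic area, which simplifies one input of this scheme. We use area in the dynamics itself. The inequalities \eqref{eq:rec}, proved in under a page, replace both the Covering Lemma and the induction on moduli that applies it. The classification of recurrence and the criterion for line fields are not needed either. We take from the literature only the topological construction of the puzzle by Wang, Yin and Zeng \cite{WYZ}, which \cite{RYZ} also quotes, the elementary case $d=2$, and classical facts.

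Several ideas are borrowed. The principle that a disjoint orbit loses a bounded amount of hyperbolic area is Ye's \cite{Ye}, and Lemmas~\ref{lem:area} and~\ref{lem:length} are close relatives of the estimates in \cite{Dr}. Our chain is a variant of the enhanced nest of Kozlovski, Shen and van Strien \cite{KSS}. The operators of Lemma~\ref{lem:collar} are theirs, and so is the square-root improvement of shapes (see also \cite{YZ}). The argument near $\infty$ in Proposition~\ref{prop:bounded} follows \cite{RYZ}. The count in Lemma~\ref{lem:active} adapts that of Morse and Hedlund \cite{MH}. Lemma~\ref{lem:qc} is a criterion of the type found in \cite{HK} and \cite[Lemma 12.1]{KSS}. All of these are proved below in the form we need.

Section~\ref{sec:dist} contains the analytic lemmas and Section~\ref{sec:puzzle} describes the puzzle. Section~\ref{sec:bounded} treats points of bounded degree. For the other points, Section~\ref{sec:chain} constructs the chain and Section~\ref{sec:bounds} proves the bounds. The theorems are proved in Section~\ref{sec:proofs}.

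\begin{notation}\leavevmode
\begin{itemize}
\item $\mc J_f$ and $\mc F_f$ are the Julia and Fatou sets, and $\D(a,r)$ is a round disk. We write $\diam$, $\dist$ and $\mes$ for Euclidean diameter, distance and area.
\item A \emph{disk} is a simply connected domain $U\subsetneq\C$. Its hyperbolic metric $\rho_U$ has curvature $-1$ and defines $\dist_U$, $\diam_U$ and the area measure $\alpha_U$.
\item For a bounded domain $A\ni a$, put $\Shape(A,a)=\diam A/\dist(a,\partial A)$. We call $A$ \emph{$M$-round} if $\Shape(A,a)\le M$ for some $a\in A$.
\end{itemize}
\end{notation}

\section{Area and distortion lemmas}\label{sec:dist}

In this section $g:U\to V$ is a proper holomorphic map between disks. In Riemann coordinates it is a finite Blaschke product.

\begin{lem}\label{lem:area}
The measure $\nu=\alpha_U-g^*\alpha_V$ is non-negative and has total mass $2\pi(\deg g-1)$. In particular, if $g$ is at most $k$-to-one on an open set $E$, then
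$$\alpha_U(E)\le k\,\alpha_V(g(E))+\nu(E).$$
\end{lem}

\begin{proof}
Take $U=V=\D$. The Schwarz lemma gives $\nu\ge0$. The function
$$u(w)=\log\frac{1-|g(w)|^2}{|g'(w)|(1-|w|^2)}$$
satisfies $\Delta u=\nu-2\pi\sum_c\delta_c$ in $\D$, where $c$ runs over the $\deg g-1$ critical points. It is smooth across $\partial\D$ and invariant under $w\mapsto1/\bar w$, so its normal derivative vanishes on $\partial\D$. Apply Green's formula.
\end{proof}

\begin{lem}\label{lem:length}
If $A\subset U$ are disks and $B\subset A$, then $(\diam_UB)^2\le\alpha_U(A)\,\diam_AB$.
\end{lem}

\begin{proof}
Given $x,y\in B$, identify $A$ with the strip $|\operatorname{Im}w|<\pi/2$ so that $x$ and $y$ are real. Then $\dist_A(x,y)=|x-y|$. In this coordinate the density $\rho$ of $\rho_U$ has subharmonic square, so $\rho(t)^2\le\frac1\pi\alpha_U(\D(t,1))$ for real $t$. Integration gives $\int_{\mathbb R}\rho^2\,dt\le\alpha_U(A)$. Now apply the Cauchy--Schwarz inequality to $\int_x^y\rho\,dt$.
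\end{proof}

\begin{lem}\label{lem:diam}
If $\deg g\le k$ and $A\subset U$ is connected, then
$$\diam_UA\le2k\,(\diam_Vg(A)+\log2k).$$
\end{lem}

\begin{proof}
Take $U=V=\D$ and $0\in g(A)$, and put $L=\diam_Vg(A)$. At each point of $A$ some factor of $g$ has modulus at most $\tanh(L/2)^{1/k}\le1-e^{-L}/k$. So the connected set $A$ is covered by the closed hyperbolic disks of radius $L+\log2k$ about the zeros of $g$.
\end{proof}

Integrating Koebe's bound $\rho_U(w)\ge1/(2\dist(w,\partial U))$ gives
\begin{equation}\label{eq:koebe}
|x-y|\le\big(e^{2\dist_U(x,y)}-1\big)\dist(x,\partial U)\qquad(x,y\in U).
\end{equation}
Hence, if $\diam_UA\le L$, then
\begin{equation}\label{eq:koebe2}
\diam U\ge(1+e^{-2L})\diam A,\qquad \dist(y,\partial U)\le e^{2L}\dist(x,\partial U)\quad(x,y\in A).
\end{equation}

\begin{lem}\label{lem:shape}
Let $\deg g\le k$, let $A\subset U$ be a domain with $\diam_Vg(A)\le L$, and let $g$ have local degree $q$ at $a\in A$. There is $\eta=\eta(k,L)>0$ such that, for $0<\eps\le1$, the disk $\D(a,\eta\eps\diam A)$ lies in $U$ and is mapped into $\D(g(a),\eps^q\diam g(A))$. In particular, if $A$ is a component of $g^{-1}(g(A))$, then
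$$\Shape(A,a)\le\eta^{-1}\Shape(g(A),g(a))^{1/q}.$$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:diam} and the Koebe distortion theorem, we may assume that $U=V=\D$ and $a=g(a)=0$. Put $R=\sup_A|w|$. Let $a_i$ be the zeros of $g$, one of which is $0$. As $A$ is connected, it contains a point $w_0$ with $\big||w_0|-|a_i|\big|\ge R/2k$ for all $i$. In the metric $[w,w']=|w-w'|/|1-\bar ww'|$ we then have, for $|w|\le R$,
$$[w,a_i]\le2R+[w_0,a_i]\le(4k+1)[w_0,a_i].$$
Taking the product over $i$ gives $|g(w)|\le(4k+1)^k\diam g(A)$. By the Schwarz lemma, $|g(w)|\le(4k+1)^k(|w|/R)^q\diam g(A)$ for $|w|\le R$. This proves the first statement, since $R\ge\frac12\diam A$. For the second, take $\eps^{-q}=\Shape(g(A),g(a))$.
\end{proof}

\section{Puzzles for Newton maps}\label{sec:puzzle}

Until Section~\ref{sec:proofs}, $f$ is a non-renormalizable Newton map of degree $d\ge3$. Let $B_f$ be the union of the basins of the roots, and put
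$$\Lambda=\olC\sm B_f,\qquad\Omega=\bigcup_{n\ge0}f^{-n}(\infty),\qquad D=2^{2d-2}.$$

\subsection{Pieces and ends}

\begin{prop}[Wang--Yin--Zeng]\label{prop:puzzle}
There is an open set $X_0\subset\C$ such that the sets $X_n=f^{-n}(X_0)$ have the following properties.
\begin{itemize}
\item[(P1)] $X_{n+1}\subset X_n$, and $X_n$ has finitely many components, all Jordan domains in $\olC$.
\item[(P2)] $\Lambda\sm X_0$ is a finite subset of $\Omega$, and $\bigcap\ol{X_n}\subset\Lambda$.
\item[(P3)] If $P$ is a component of $X_n$ with $\infty\in\partial P$, then exactly one component $P'\subset P$ of $X_{n+1}$ has $\infty$ on its boundary, and $f$ maps $P'$ conformally onto $P$.
\end{itemize}
\end{prop}

This is the puzzle of \cite[Theorem 4.1, Propositions 4.8 and 5.1]{WYZ}. There $f$ is postcritically finite in $B_f$, and $X_0$ is the complement of a forward invariant graph $G$ and of finitely many closed B\"ottcher disks. An iterate of $f$ maps $G$ onto the union of the closed fixed internal rays. It is proved that all components $P$ of the $X_n$ are Jordan domains, and that $f|_P$ is conformal whenever $P\subset f(P)$. This gives (P3): near $\infty$ each $f^{-n}(G)$ consists of the fixed rays, $f$ preserves each sector between them, and a Jordan domain occupies at most one sector. A general Newton map is conjugate near $\Lambda$ to one of this kind \cite[\S2]{WYZ}, and one transports $X_n$ for a large $n$.

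A component $P$ of $X_n$ is a \emph{piece} of \emph{depth} $|P|=n$. We regard the depth as part of the data, and write $P\subsetneq Q$ if $P\subset Q$ and $|P|>|Q|$. If two pieces meet, the deeper one lies in the other. The map $f$ sends each piece of depth $n+1$ properly onto one of depth $n$. Each $z\in\Lambda\sm\Omega$ lies in a piece $P_n(z)$ of every depth $n$, and no other point does. By \eqref{eq:koebe2},
\begin{equation}\label{eq:shrink}
\begin{gathered}
\text{if pieces $z\in V_n\subset V_n^+$ satisfy $|V_n^+|\to\infty$ and $\sup\diam_{V_n^+}V_n\le L<\infty$,}\\
\text{then $\diam P_n(z)\to0$.}
\end{gathered}
\end{equation}
Indeed, $\ell=\lim\diam P_n(z)$ is finite and satisfies $\ell\ge(1+e^{-2L})\ell$.

An \emph{end} is a nested sequence $x=(x_n)$ of pieces with $|x_n|=n$. Its image is the end $(f(x_{n+1}))$. We call $x$ an \emph{end at $\infty$} if $\infty\in\partial x_n$ for all $n$. Such an end is fixed, by (P3).

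\begin{lem}\label{lem:ends}\leavevmode
\begin{enumerate}
\item If $x$ is an end at $\infty$, then $\bigcap\ol{x_n}=\{\infty\}$.
\item If no iterate of $x$ is an end at $\infty$, then for each $m$ we have $x_n\Subset x_m$ for large $n$.
\item The end $(P_n(c))$ of a critical point $c\in\Lambda\sm\Omega$ is not periodic.
\end{enumerate}
\end{lem}

\begin{proof}
Put $E=\bigcap\ol{x_n}\subset\Lambda$.

(1) The map $f:\ol{x_1}\to\ol{x_0}$ is a homeomorphism. Its inverse $\varphi$ satisfies $\varphi(E)=E$. Since $f$ is injective on $E$ and fixes $\infty$, we have $E\cap\Omega=\{\infty\}$, and so $E\subset x_0\cup\{\infty\}$ by (P2). As $\infty$ is repelling, $\varphi^n\to\infty$ uniformly near $\infty$ in $\ol{x_0}$. By normality the convergence is also locally uniform in $x_0$. It is therefore uniform on $E=\varphi^n(E)$.

(2) Otherwise $E$ meets $\partial x_m$, necessarily at a point of $\Omega$. An iterate of $f$ sends this point to $\infty$, and hence sends $x$ to an end at $\infty$.

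(3) Suppose that this end $x$ is periodic. By (1) it is not an end at $\infty$, so (2) applies. Take $m$ so large that, for each end $y$ in the cycle of $x$, all critical points in $y_m$ lie in $\bigcap y_n$. Take a multiple $k$ of the period with $x_{m+k}\Subset x_m$. Then $f^k:x_{m+k}\to x_m$ is polynomial-like of degree at least two, and its critical values lie in the invariant set $\bigcap x_n$. Thus $f$ is renormalizable, a contradiction.
\end{proof}

\subsection{Pullbacks}

A piece $P$ is a \emph{pullback} of a piece $I$ if $t=|P|-|I|\ge0$ and $f^t(P)=I$. We call $t$ its \emph{time}, and write $P\to I$ for the map $f^t$, whose degree is the \emph{degree of $P$ over $I$}. The \emph{order} of $P$ is the number of $j\in[1,t]$ with $f^j(P)\subset I$. A point that enters $I$ at least $k\ge1$ times, at positive times, lies in exactly one pullback of order $k$. Pullbacks of $I$ contained in $I$ are called \emph{return domains}; $I$ itself is the one of order $0$.

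We shall use three elementary facts.
\begin{itemize}
\item[(F1)] If $P,f(P),\dots,f^{t-1}(P)$ are pairwise disjoint pieces and $t\le|P|$, then $f^t|_P$ has degree at most $D$. Indeed, each of the $2d-2$ critical points is met at most once.
\item[(F2)] If $P$ is a pullback of $I$ of order $1$ and time $t$, then $P,\dots,f^{t-1}(P)$ are pairwise disjoint, since $f^i(P)\subset f^j(P)$ with $i<j<t$ would give $f^{t-j+i}(P)\subset I$. Each critical value of $P\to I$ is the point where a critical orbit first enters $I$ at a positive time. By (F1), a pullback of order $k$ has degree at most $D^k$.
\item[(F3)] If a piece $Q\subset I$ contains all critical values of $P\to I$, then its preimage in $P$ is a single piece. This is the Riemann--Hurwitz formula.
\end{itemize}

Let $\alpha_m$ be the measure on $X_m$ that equals $\alpha_P$ on each piece $P$ of depth $m$. The next lemma is Ye's principle \cite{Ye} for puzzles. Its constants do not depend on $m$ or $s$.

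\begin{lem}\label{lem:orbit}
Let $W$ be a piece with $|W|\ge m+s$. If $W,f(W),\dots,f^{s-1}(W)$ are pairwise disjoint, then
$$\alpha_m(W)\le D\,\big(\alpha_m(f^s(W))+4\pi d\big).$$
\end{lem}

\begin{proof}
On $X_{m+1}$, the Schwarz lemma and Lemma~\ref{lem:area} give $\alpha_m\le\alpha_{m+1}=f^*\alpha_m+\nu$, where $\nu\ge0$ has total mass at most $2\pi(2d-2)$. Thus $W_j=f^j(W)$ satisfies
$$\alpha_m(W_j)\le\deg(f|_{W_j})\,\alpha_m(W_{j+1})+\nu(W_j)\qquad(0\le j<s).$$
By disjointness, the product of the degrees is at most $D$ and $\sum\nu(W_j)\le4\pi d$.
\end{proof}

\section{On points of bounded degree}\label{sec:bounded}

Write $\deg P$ for the degree of $f^{|P|}$ on a piece $P$. A point $z\in\Lambda\sm\Omega$ has \emph{bounded degree} if $\liminf\deg P_n(z)<\infty$.

\begin{prop}\label{prop:bounded}
If $z$ has bounded degree, then there are $M(z)<\infty$ and $M(z)$-round pieces $V_n\ni z$ with $\diam V_n\to0$. Moreover, $z$ is not a Lebesgue density point of $\Lambda$.
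\end{prop}

\begin{proof}
Let $\deg P_n(z)\le k$ for all $n$ in an infinite set $\mc N$. We first show that, after changing $k$ and $\mc N$, there are pieces $Q\Subset Q^+$ with $|Q^+|=0$ and $f^n(z)\in Q$ for all $n\in\mc N$.

Choose an end $x$ each of whose pieces contains $f^n(z)$ for infinitely many $n\in\mc N$. If no iterate of $x$ is an end at $\infty$, Lemma~\ref{lem:ends}(2) provides $Q$ and $Q^+$. Otherwise, replacing $\mc N$ by $\mc N+i$ and $k$ by $d^ik$, we may assume that $x$ is an end at $\infty$. By Lemma~\ref{lem:ends}(1) and (P2), there is $j$ with $\ol{x_j}\cap\Lambda\subset x_0\cup\{\infty\}$. For infinitely many $n\in\mc N$ we have $f^n(z)\in x_{j+s}\sm x_{j+s+1}$ for some $s=s(n)\ge0$. Since $f^s:x_s\to x_0$ is conformal,
$$f^{n+s}(z)\in x_j\sm x_{j+1}\quad\text{and}\quad\deg P_{n+s}(z)\le k.$$
Take these times $n+s$ as the new $\mc N$, and choose an end $y$ for them as before. Then $y_j=x_j$ and $y_{j+1}\ne x_{j+1}$, so $y$ is not an end at $\infty$, by (P3). Hence $\bigcap\ol{y_i}\subset x_0$, and we take $Q^+=x_0$ and $Q=y_i$ with $i$ large.

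For $n\in\mc N$, let $V_n\subset V_n^+$ be the components of $f^{-n}(Q)$ and $f^{-n}(Q^+)$ containing $z$. By Lemma~\ref{lem:diam} and \eqref{eq:shrink}, $\diam V_n\to0$. The curve $\partial Q$ has only finitely many points outside $B_f$, so $Q\cap B_f$ contains a round disk. Apply Lemma~\ref{lem:shape} at a preimage of its center. It shows that $V_n\cap B_f$ contains a disk of radius $\diam V_n/M(z)$, with $M(z)$ independent of $n$. Both statements follow.
\end{proof}

\section{On points of unbounded degree}\label{sec:chain}

In this section and the next we fix $z\in\Lambda\sm\Omega$ with $\deg P_n(z)\to\infty$.

\subsection{Active pieces}

A piece is \emph{active} if it contains $f^j(z)$ for infinitely many $j$, and an end is active if all its pieces are. Every active piece belongs to an active end, and $f$ maps the set of active pieces of depth $\ell+1$ onto the set of those of depth $\ell$. Let $\omega$ be the set of points of $\Lambda\sm\Omega$ whose end is active. Then $f(\omega)\subset\omega$.

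Replacing $X_0$ by some $X_n$, we may assume that every critical point lying in an active piece belongs to $\omega$. Choose $j_0$ such that $P_0(f^j(z))$ is active for all $j\ge j_0$. Then:
\begin{itemize}
\item[(F4)] If a pullback $P$ of $I$ is active, or just contains some $f^j(z)$ with $j\ge j_0$, then all critical values of $P\to I$ lie in $\omega$.
\end{itemize}
The set $\omega$ contains a critical point, since otherwise $\deg P_n(z)\le d^{j_0}$ for all $n$. Furthermore:
\begin{itemize}
\item[(F5)] For each piece $I$ and each $k$, only finitely many pullbacks of $I$ of degree at most $k$ meet $\{f^j(z):j\ge1\}$.
\end{itemize}
Indeed, if $P$ is such a pullback, then the pullback of $P$ of order $1$ containing $z$ is a piece $P_n(z)$ with $n>|P|$ and $\deg P_n(z)\le Dk\deg I$. This bounds $n$.

For active $I$, let $R(I)$ be the largest time of an active pullback of $I$ of order $1$. It is finite by (F5). Also by (F5), the point $f^j(z)$ lies in such a pullback for all large $j$. Hence so does every point of $\omega$. All these points enter $I$ within $R(I)$ steps.

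\begin{lem}\label{lem:active}\leavevmode
\begin{enumerate}
\item There are infinitely many active ends, and $R(I)>|I|/2$ for every active piece $I$.
\item There is $k$ such that every active piece of depth $n+k$ is compactly contained in a piece of depth $n$. In particular, every active piece meets $\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $N_\ell$ be the number of active pieces of depth $\ell$. Clearly $N_{\ell+1}\ge N_\ell$. Suppose that equality holds for some $\ell$. If $P$ is active of depth $\ell+1$, then $f(P)$ contains exactly one active piece $Q$ of depth $\ell+1$. By (F4) and (F3), the preimage of $Q$ in $P$ is a single piece, and it is the only active piece of depth $\ell+2$ in $P$. So $N_{\ell+2}=N_{\ell+1}$. By induction there are finitely many active ends, and $f$ permutes them. One of them is the end of a critical point, contrary to Lemma~\ref{lem:ends}(3). Hence $N_\ell>\ell$ for all $\ell$.

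Put $R=R(I)$; we may assume $R\le|I|$. For large $j$, the point $f^j(z)$ lies in one of $I,f(I),\dots,f^{R-1}(I)$. Therefore $|I|-R<N_{|I|-R}\le R$.

(2) Suppose that an end $x$ at $\infty$ is active. As $x$ is fixed, the orbit of $z$ spends arbitrarily long intervals of time in $x_1$. But it visits each active piece with bounded gaps. So $N_1=1$, which is false. Thus Lemma~\ref{lem:ends}(2) applies to all active ends. By K\"onig's lemma, there is $k$ such that each active piece of depth $k$ is compactly contained in one of depth $0$. Now pull back by $f^n$.
\end{proof}

\subsection{Collars}

\begin{lem}\label{lem:collar}
Every active piece $I$ has active pullbacks $\mc AI\subsetneq\mc BI$, of degree at most $D^{2d}$ over $I$, such that $\mc BI\cap\omega\subset\mc AI$. Every active pullback of $\mc BI$ of positive time has degree at least $2$ over $\mc BI$.
\end{lem}

\begin{proof}
Let $S\subset I\cap\omega$ consist of the points where the critical points in $\omega$ first enter $I$ at a positive time. The number of return domains of order $j$ that meet $S$ is non-decreasing in $j$ and lies between $1$ and $2d-2$. So it is the same for $j$ and $j+1$, for some $j\le2d-3$. Let $\mc Q$ be the family of return domains of order $j$ that meet $S$. For $Q\in\mc Q$, the set $S\cap Q$ lies in a single return domain $Q'$ of order $j+1$.

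Call an active pullback $U$ of some $Q\in\mc Q$ \emph{admissible} if $U\to Q$ has degree at most $D$ and all its critical values lie in $S$. The members of $\mc Q$ are admissible. By (F5) there is a deepest admissible piece $\mc BI$, with map $f^t:\mc BI\to Q$. By (F3), the preimage of $Q'$ in $\mc BI$ is a single piece $\mc AI$. The degree bounds follow from (F2). The last assertion holds because an active piece that $f$ maps conformally onto $\mc BI$ would be admissible and deeper.

It remains to exclude a point $x\in\mc BI\cap\omega$ with $y=f^t(x)\notin Q'$. Let $s\ge1$ be the first time that $y$ enters a member $Q_1$ of $\mc Q$, and let $Y\ni y$ be the corresponding pullback of $Q_1$. The map $Y\to Q_1$ is a composition of restrictions of the first return map to $I$, whose critical values lie in $S$ by (F2). The piece $Y$ and its intermediate images in $I$ are return domains of order greater than $j$. None of them meets $S$: the piece $Y$ lies in $Q\sm Q'$, and the others lie outside $\bigcup\mc Q$. Hence $f^t$ maps a piece $U\ni x$ conformally onto $Y$, and all factors of $Y\to Q_1$ but the last are conformal. So $U$ is admissible and deeper than $\mc BI$, a contradiction.
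\end{proof}

The property $\mc BI\cap\omega\subset\mc AI$ passes to pullbacks. More precisely, (F3) and (F4) give:
\begin{itemize}
\item[(F6)] Let $P\subset P^+$ be pieces with $P^+\cap\omega\subset P$, and let $W^+$ be a pullback of $P^+$ as in (F4). Then the preimage of $P$ in $W^+$ is a single piece $W$, the maps $W\to P$ and $W^+\to P^+$ have the same degree, and $W^+\cap\omega\subset W$.
\end{itemize}

\subsection{The chain}

\begin{prop}\label{prop:chain}
There are a constant $k_0=k_0(d)$, active pieces $I_n$, $J_n$, $I_{n+1}^\pm$ and integers $r_n$ such that, for all $n\ge0$:
\begin{enumerate}
\item $J_n$ is a return domain of $I_n$ of order $4$, and $I_{n+1}^-\subsetneq I_{n+1}\subsetneq I_{n+1}^+$ are pullbacks of $J_n$ of degree at most $k_0$ over $I_n$;
\item $I_{n+1}^+\cap\omega\subset I_{n+1}^-$, and the map $I_{n+1}\to I_n$ has a critical point in $I_{n+1}^-$;
\item $r_n\ge|I_{n+1}|/3$, and no point of $I_{n+1}$ returns to $I_{n+1}$ in fewer than $r_n$ steps;
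\item every point of $\omega$ enters $J_n$ at least $2D^5$ times in its first $r_n$ steps.
\end{enumerate}
\end{prop}

\begin{proof}
For an active piece $P$, let $\mc LP$ be an active pullback of order $1$ and time $R(P)$. By Lemma~\ref{lem:active}(1),
\begin{equation}\label{eq:L}
\tfrac32|P|\le|\mc LP|=|P|+R(P)\le3R(P).
\end{equation}
By (F2), no point of $\mc LP$ returns to $\mc LP$ in fewer than $R(P)$ steps.

Fix $T=T(d)$ with $(3/2)^{T-2}\ge4D^5$, and let $I_0$ be any active piece. Given $I_n$, choose an active return domain $J_n$ of order $4$ and put
$$A=\mc AJ_n,\qquad K=\mc BA,\qquad I_{n+1}=\mc L^TK,\qquad r_n=R(\mc L^{T-1}K).$$
Thus $I_{n+1}\to K\to A\to J_n\to I_n$. Let $I_{n+1}^+\supset I_{n+1}$ be the pullback of $\mc BJ_n\supset A$, and let $I_{n+1}^-\subset I_{n+1}$ be the preimage of $\mc AA\subset K$. Lemma~\ref{lem:collar} and (F6) give (1), with $k_0=D^{T+4d+4}$, and the inclusion in (2). The map $I_{n+1}\to K$ has degree at least $2$, and its critical values lie in $K\cap\omega\subset\mc AA$. This completes (2). Statement (3) follows from the first paragraph.

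Every point of $\omega$ enters $K$ within $R(K)$ steps, and so enters $J_n$ within $R(K)+|K|=|\mc LK|$ steps. By Lemma~\ref{lem:active}(1) and \eqref{eq:L},
$$r_n\ge\tfrac12|\mc L^{T-1}K|\ge\tfrac12(3/2)^{T-2}|\mc LK|\ge2D^5|\mc LK|.$$
This proves (4).
\end{proof}

\section{Complex bounds}\label{sec:bounds}

In this section $C$ denotes constants that depend only on $d$. Define
\begin{align*}
a_n&=\max\{\alpha_{I_n}(J):J\text{ is an active return domain of $I_n$ of order }4\},\\
\delta_n&=\max\{\diam_{I_n}J:J\text{ is an active return domain of $I_n$ of order }1\}.
\end{align*}
By (F5), each maximum is over a finite set. Since $r_n\to\infty$, Lemma~\ref{lem:active}(2) shows that $a_n$ and $\delta_n$ are finite for large $n$.

Let $P\subsetneq P^+$ be active pullbacks of $I_n$, where $P^+$ has degree at most $k_0$ over $I_n$. The map $P^+\to I_n$ sends $P$ into an active return domain of order $1$. So Lemma~\ref{lem:diam} gives
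\begin{equation}\label{eq:pair}
\diam_{P^+}P\le C(1+\delta_n).
\end{equation}

\begin{thm}\label{th:bounds}
$\limsup a_n\le C$ and $\limsup\delta_n\le C$.
\end{thm}

\begin{proof}
It suffices to prove \eqref{eq:rec}. The first inequality there bounds $\limsup a_n$, and the second then bounds $\limsup\delta_n$. Write $I=I_n$, $I'=I_{n+1}$, $r=r_n$ and $t=|I'|-|I|$. Then $t\le3r$.

\smallskip
\emph{Area.} Let $J'$ be an active return domain of $I'$ of order $4$. Its time $\tau$ is at least $4r\ge t+r$. So the pieces
$$W_j=f^{t+j}(J'),\qquad0\le j\le r,$$
are active pullbacks of $I'$, and $W_0\subset I$. If $W_i$ meets $W_j$ with $i<j$, then $W_i\subset W_j$. Hence $f^{\tau-(j-i)}(J')\subset I'$, and this set returns to $I'$ in $j-i$ steps, so $j-i\ge r$. Thus any $r$ consecutive $W_j$ are pairwise disjoint.

The piece $W_0$ meets $\omega$, and all $W_j$ are deeper than $J_n$. By Proposition~\ref{prop:chain}(4), at least $2D^5$ of the disjoint pieces $W_1,\dots,W_r$ lie in $J_n$. One of them, say $W_s$, therefore satisfies
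$$\alpha_I(W_s)\le\frac{\alpha_I(J_n)}{2D^5}\le\frac{a_n}{2D^5}.$$
Lemma~\ref{lem:orbit}, with $m=|I|$, gives $\alpha_I(W_0)\le a_n/(2D^4)+4\pi dD$. The map $f^t:I'\to I$ has degree at most $k_0$. It is at most $D^4$-to-one on $J'$, by (F2), because $t\le\tau$. By Lemma~\ref{lem:area},
$$\alpha_{I'}(J')\le D^4\alpha_I(W_0)+2\pi k_0\le\tfrac12a_n+C.$$

\smallskip
\emph{Diameter.} Now let $J'$ be an active return domain of $I'$ of order $1$. Its time $\tau$ is at least $r$. The piece $W=f^t(J')$ is an active return domain of $I$ with the same time, because $f^\tau(W)=f^t(I')=I$. By Proposition~\ref{prop:chain}(4), its order exceeds $4$. So $W\subsetneq J$ for an active return domain $J$ of $I$ of order $4$. By Lemma~\ref{lem:length} and \eqref{eq:pair},
$$(\diam_IW)^2\le\alpha_I(J)\diam_JW\le Ca_n(1+\delta_n).$$
Finally, $\diam_{I'}J'\le C(1+\diam_IW)$ by Lemma~\ref{lem:diam}.
\end{proof}

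\begin{prop}\label{prop:unbounded}
There is $M=M(d)$ such that every point $z\in\Lambda\sm\Omega$ not of bounded degree lies in $M$-round pieces $V_n$ with $\diam V_n\to0$.
\end{prop}

\begin{proof}
Let $n$ be large. By Theorem~\ref{th:bounds} and \eqref{eq:pair},
\begin{equation}\label{eq:collars}
\diam_{I_n^+}I_n\le C\quad\text{and}\quad\diam_{I_n}I_n^-\le C.
\end{equation}
In particular, $\sigma_n=\sup\{\Shape(I_n,w):w\in I_n^-\}$ is finite. By (F6), the map $g:I_{n+1}\to I_n$ extends to a proper map onto $I_n^+$ of the same degree, which is at most $k_0$. It has a critical point $u\in I_{n+1}^-$, and $g(u)\in I_n\cap\omega\subset I_n^-$. Lemma~\ref{lem:shape} gives $\Shape(I_{n+1},u)\le C\sigma_n^{1/2}$. By \eqref{eq:koebe2} and \eqref{eq:collars}, we get $\sigma_{n+1}\le C\sigma_n^{1/2}$. Hence $\limsup\sigma_n\le C$.

Let $V_n\subset V_n^+$ be the pullbacks of $I_n\subset I_n^+$ containing $z$ that correspond to the first time after $j_0$ at which $z$ enters $I_n$. By (F2) and (F6), the piece $f^{j_0}(V_n^+)$ has degree at most $D$ over $I_n^+$. The end of $z$ is not preperiodic, as there are infinitely many active ends. Since $|V_n^+|\to\infty$, the pieces $f^j(V_n^+)$, $0\le j<j_0$, are pairwise disjoint for large $n$. By (F1), $V_n^+$ then has degree at most $D^2$ over $I_n^+$. Lemma~\ref{lem:shape}, applied at a preimage of a point of $I_n^-$, shows that $V_n$ is $C\sigma_n$-round. Lemma~\ref{lem:diam} and \eqref{eq:shrink} show that $\diam V_n\to0$.
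\end{proof}

Every piece meets $B_f$. So Propositions~\ref{prop:bounded} and~\ref{prop:unbounded} imply that
\begin{equation}\label{eq:julia}
\Lambda=\mc J_f,\qquad B_f=\mc F_f.
\end{equation}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{lem}\label{lem:qc}
Let $h$ be an orientation-preserving homeomorphism of $\C$ that is $K_0$-quasiconformal outside a closed set $Z$. Let $\mc P$ be a family of domains, any two nested or disjoint, and each contained in only finitely many others. Suppose that each $z\in Z$, outside a countable set, lies in arbitrarily small $V\in\mc P$ such that $V$ and $h(V)$ are $M(z)$-round. Suppose also that $M(z)\le M$ outside a null set. Then $h$ is quasiconformal, with dilatation at most $M^2$ almost everywhere on $Z$.
\end{lem}

\begin{proof}
We first show that every closed rectangle $Y=[a,b]\times[c,e]$ satisfies
\begin{equation}\label{eq:rect}
\int_c^e|h(b+iy)-h(a+iy)|\,dy\le C_0\big(\mes Y\,\mes h(Y)\big)^{1/2},\qquad C_0=M^2+\sqrt{K_0}.
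\end{equation}
Fix $\eps>0$. For each $k\ge1$, cover the null set $\{M(z)>M\}$ by an open set $O_k$ with $k^2(\mes O_k)^{1/2}\le2^{-k}\eps$. For each non-exceptional $z\in Z\cap Y$, choose $V$ as in the hypothesis with $\diam V<\eps$. If $M(z)>M$, require also that $V\subset O_k$ for $k=\lceil M(z)\rceil$. The maximal chosen sets $V_i$ are disjoint, lie in the $\eps$-neighborhood $Y_\eps$ of $Y$, and cover $Z\cap Y$ up to a countable set. A $k$-round domain $V$ has $(\diam V)^2\le k^2\mes V$. Applying the Cauchy--Schwarz inequality to the sets with $M(z)\le M$, and then to those assigned to each $O_k$, we obtain
$$\sum_i\diam V_i\,\diam h(V_i)\le\big(M^2(\mes Y_\eps)^{1/2}+\eps\big)\big(\mes h(Y_\eps)\big)^{1/2}.$$
Let $L_y=[a,b]\times\{y\}$. For almost every $y$, the map $h$ is locally absolutely continuous on $L_y\sm Z$. Projecting $h(L_y)$ to the line through its endpoints then gives
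$$|h(b+iy)-h(a+iy)|\le\int_{L_y\sm Z}|\partial_xh|\,dx+\sum_{V_i\cap L_y\ne\emptyset}\diam h(V_i).$$
Integrate in $y$. The first term contributes at most $(K_0\mes Y\,\mes h(Y))^{1/2}$, and the second at most $\sum\diam V_i\,\diam h(V_i)$. Letting $\eps\to0$ proves \eqref{eq:rect}.

The rest is classical; see \cite{LV}. The increasing function $\phi(y)=\mes h([a,b]\times[c,y])$ is differentiable almost everywhere. At such a point $y$, take finitely many disjoint intervals $[a_j,b_j]\subset[a,b]$ and apply \eqref{eq:rect} to the rectangles $[a_j,b_j]\times[y,y+s]$. Summing, dividing by $s$ and letting $s\to0$, we get
$$\sum_j|h(b_j+iy)-h(a_j+iy)|\le C_0\Big(\phi'(y)\sum_j(b_j-a_j)\Big)^{1/2}.$$
So $h$ is absolutely continuous on almost every horizontal line, and likewise on almost every vertical line. By the Gehring--Lehto theorem it is differentiable almost everywhere.

Let $z\in Z$ be a point of differentiability with $M(z)\le M$, and let $\lambda_1\ge\lambda_2$ be the singular values of the derivative. Take $V\ni z$ as in the hypothesis, with diameter $s\to0$. Then $\diam h(V)\ge2\lambda_1s/M-o(s)$, while $h(V)$ lies in a strip of width $\lambda_2s+o(s)$. As $h(V)$ is $M$-round, $\lambda_1\le M^2\lambda_2$. Hence $h$ satisfies the analytic definition of quasiconformality.
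\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

If $d=2$, the Julia set is a quasicircle separating the two basins \cite[\S1]{WYZ}. It has zero area and is removable for quasiconformal maps, so the theorem holds.

Let $d\ge3$ and $g=h\circ f\circ h^{-1}$. The properties (P1)--(P3) and the conclusions of Lemma~\ref{lem:ends} are topological. They therefore hold for $g$ and the pieces $h(P)$. Sections~\ref{sec:bounded}--\ref{sec:bounds} use nothing else about $f$, except that it is rational of degree $d$. Moreover, the pieces $V_n$ are selected there by means of inclusions, depths, degrees and orbits, all of which $h$ preserves. So Propositions~\ref{prop:bounded} and~\ref{prop:unbounded} apply both to $V_n$ and to $h(V_n)$.

By \eqref{eq:julia}, every $z\in\mc J_f\sm\Omega$ thus lies in arbitrarily small pieces $V$ such that $V$ and $h(V)$ are $M(z)$-round. We can take $M(z)=M(d)$ unless $z$ has bounded degree. The points of bounded degree form a null set, by the Lebesgue density theorem. As $\Omega$ is countable, Lemma~\ref{lem:qc} proves the theorem with $K_d=M(d)^2$.\qed

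\subsection{Proof of Theorem~\ref{th:NILF}}

Suppose that $\mu$ is an invariant line field on $\mc J_f$. For $0<t<1$, let $h_t$ be a quasiconformal map that fixes $\infty$ and has Beltrami coefficient $t\mu$. It conjugates $f$ to a rational map. Its dilatation equals $(1+t)/(1-t)$ on a subset of $\mc J_f$ of positive area. For $t$ close to $1$, this contradicts Theorem~\ref{th:main}.\qed

\subsection{Proof of Theorem~\ref{th:conj}}

Let $h$ conjugate $f$ to $g$. It preserves attracting fixed points, their local degrees and their basins, and so it fixes $\infty$. By \eqref{eq:julia}, or directly if $d=2$, these basins make up the Fatou sets. In view of Theorem~\ref{th:main}, it suffices to replace $h$ by a conjugacy that is quasiconformal on $\mc F_f$. This step is standard (compare \cite{McS}), and we include the argument.

Let $\mc C$ be the union of the forward orbits of the critical values. Near each root we deform $h$ through local conjugacies $h_s$, $0\le s\le1$, so that $h_0=h$, $h_s=h$ on $\mc C$, and $h_1$ is quasiconformal.

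If the multiplier is not zero, then $h$ descends to a homeomorphism between the quotient tori, and $\mc C$ projects to a finite set. Take an isotopy to a diffeomorphism relative to this set, and lift it.

If the root has local degree $k\ge2$, use B\"ottcher coordinates $w=e^{-t+i\theta}$ for $f$ and $g$. Then $h$ commutes with $w\mapsto w^k$ and preserves orientation. So it commutes with the rotations of order $k^n$, and hence with all rotations. Therefore
$$h(t,\theta)=(u(t),\theta+v(t)),\qquad u(kt)=ku(t),\qquad v(kt)=kv(t)+2\pi m,$$
with $u$ increasing and $m\in\mathbb Z$. Choose a non-empty set of nodes that is invariant under $t\mapsto kt$, is finite modulo this map, and contains the $t$-coordinates of the points of $\mc C$ near the root. Deform $u$ and $v$ linearly to their piecewise linear interpolations at these nodes. The functional equations persist. The final map has finitely many slopes, so it is bi-Lipschitz in $(t,\theta)$ and hence quasiconformal.

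The isotopy does not move the critical values of the iterates. It therefore lifts, by $g^n\circ h_s=h_s\circ f^n$, to an isotopy of conjugacies $h_s:\mc F_f\to\mc F_g$ starting at $h$. The map $h_1$ is quasiconformal on $\mc F_f$. Set $h_1=h$ on $\mc J_f$. It remains to check continuity.

Take an open set $U\Subset\mc F_f$ with $f(U)\subset U$ that contains the roots and $\mc C\cap\mc F_f$. The paths $s\mapsto h_s(w)$, for $w\in\ol{f^{-1}(U)}\sm U$, form a compact family in $Y=\mc F_g\sm h(\ol{\mc C})$. So they are homotopic in $Y$, with fixed endpoints, to paths of bounded hyperbolic length. Each point of $\mc F_f\sm U$ has an iterate in $f^{-1}(U)\sm U$, and $g^n:g^{-n}(Y)\to Y$ is a covering. By the Schwarz lemma, the hyperbolic distance in $\mc F_g$ between $h(w)$ and $h_1(w)$ is bounded for $w\in\mc F_f\sm U$. Their spherical distance thus tends to $0$ as $w\to\mc J_f$. Hence $h_1$ is a homeomorphism of the sphere conjugating $f$ to $g$, and it is quasiconformal by Theorem~\ref{th:main}.\qed

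\end{document}
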